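\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\LS}{(\mathscr{L}\!\mathscr{S})}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\argmin}{argmin}

\title[Elementary existence proof for dyadic training schemes]{An elementary existence proof for dyadic partition-based training schemes in TV/TGV denoising}
\author{Claude}
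\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davoli, Ferreira, Fonseca, and Iglesias introduced a three-level scheme that learns a piecewise constant weight for total variation (TV) denoising together with the dyadic partition carrying it. Their main theorem states that, under a box constraint on the parameters, the scheme has an optimal solution. We give a short, self-contained proof, valid for all training data in $L^2$. It rests on the parallelogram law and the fundamental theorem of calculus, and needs no theory of weighted $BV$ spaces, no compactness in $BV$, and no subdifferential calculus. The argument also yields an explicit stopping depth for the partitions, and it extends to the schemes with total generalized variation (TGV) and with weighted fidelity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect:intro}

Variational denoising recovers an image from a corrupted observation $u_\eta$ by minimizing the sum of a fidelity term and a regularizer. The standard example is the model of Rudin, Osher, and Fatemi \cite{ROF}, whose energy on $Q=(0,1)^2$ is
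\[
\int_Q|u_\eta-u|^2\dd x+\alpha\,TV(u,Q).
\]
If $\alpha$ is too small the noise survives, and if it is too large the details are lost. When a clean version $u_c$ of the image is available, one can learn $\alpha$ by asking that the minimizer be as close as possible to $u_c$. We refer to \cite{KP,DSV} for such bilevel problems, and to \cite{CDS,PPRV} for parameters that vary in space.

Building on \cite{Liu}, Davoli, Ferreira, Fonseca, and Iglesias \cite{DFFI} take the parameter to be constant on each cell of a dyadic partition, and optimize over the partition as well. Let $\sP$ be the class of partitions of $Q$ into dyadic squares, and fix $c_0\in(0,1)$. With the notation of Section~\ref{sect:glo}, their box-constrained scheme is the following.

\medskip
\noindent$\LS_{TV_\omega}$ \textbf{Weighted-TV learning scheme}

\begin{itemize}[leftmargin=20mm]
\item[\textbf{Level 3.}] (local parameters) For a dyadic square $L$ and $\alpha>0$, let
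\begin{equation}\label{eq:ROF}
u_{\alpha,L}:=\argmin\big\{\|u_\eta-u\|_L^2+\alpha\,TV(u,L):\ u\in BV(L)\big\},
\end{equation}
and select the smallest optimal parameter in the box,
\begin{equation}\label{eq:alphaL}
\alpha_L:=\inf\,\argmin\big\{\|u_c-u_{\alpha,L}\|_L^2:\ \alpha\in[c_0,1/c_0]\big\}.
\end{equation}

\item[\textbf{Level 2.}] (weighted denoising) For $\sL\in\sP$, set $\omega_\sL:=\sum_{L\in\sL}\alpha_L\chi_L$ and
\begin{equation}\label{eq:level2}
u_\sL:=\argmin\big\{\|u_\eta-u\|_Q^2+TV_{\omega_\sL}(u,Q):\ u\in BV_{\omega_\sL}(Q)\big\}.
\end{equation}

\item[\textbf{Level 1.}] (choice of the partition) Find $u^*\in\{u_\sL:\sL\in\sP\}$ minimizing $\|u_c-u^*\|_Q^2$.
\end{itemize}

\medskip
Since $\sP$ is infinite, it is not evident that Level~1 has a solution. That it does is the main theorem of \cite{DFFI}, namely Theorem~1.5 there (we follow the numbering of the arXiv version). It is stated for data in $BV(Q)\subset L^2(Q)$, and we prove it in the following form.

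\begin{theorem}[Existence of solutions to $\LS_{TV_\omega}$]\label{thm:TV}
Let $u_\eta,u_c\in L^2(Q)$ and $c_0\in(0,1)$. Then Levels~3 and~2 of $\LS_{TV_\omega}$ are well defined, and the set $\{u_\sL:\sL\in\sP\}$ is finite. In particular, the scheme has an optimal solution $u^*$.
\end{theorem}

The only earlier proof known to us is the one in \cite{DFFI}, and it uses a different tool at each level. At Level~3, the continuity of $\alpha\mapsto u_{\alpha,L}$ comes from the optimality conditions and the monotonicity of the subdifferential of $TV$ \cite[Lemma~3.10]{DFFI}. Level~2 is solved by compactness in $BV$ together with the theory of weighted $BV$ functions of Baldi and Camfield \cite{Ba,Ca}, which represents $TV_\omega$ through the lower semicontinuous envelope of $\omega$ \cite[Theorems~3.1 and~3.2]{DFFI}. At Level~1, a result of Jalalzai \cite{Ja} and the Poincar\'e--Wirtinger inequality in $BV$ show that $u_{\alpha,L}$ is constant on small squares, which are then merged one generation at a time \cite[Proposition~3.5 and Theorem~3.6]{DFFI}.

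We keep from \cite{DFFI} the decisive observation that small squares select the parameter $c_0$. The rest of the argument is shortened in three ways.
\begin{itemize}[leftmargin=8mm]
\item By its very definition, $TV_\omega$ is a supremum of continuous linear functionals on $L^2$, however discontinuous $\omega$ may be. A single Hilbert space inequality (Lemma~\ref{lem:hilbert}) therefore gives existence and uniqueness at Levels~3 and~2, and also the continuity in $\alpha$. No representation of $TV_\omega$ is needed.
\item Joining two points of a square by the two paths parallel to the axes proves the required Poincar\'e inequality with constant $1$ (Lemma~\ref{lem:poincare}). The behavior on small squares then follows by expanding the fidelity term.
\item No partitions are merged. Only finitely many squares have $\alpha_L\neq c_0$, and $\omega_\sL$ is determined by which of them belong to $\sL$.
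\end{itemize}
The tools themselves are classical. Lemma~\ref{lem:hilbert} is the construction of Moreau's proximal map \cite{Mo}, and the proof of Lemma~\ref{lem:poincare} applies Gagliardo's planar argument \cite{Ga} to differences of values. Thresholds beyond which the denoised image is trivial go back to Meyer \cite{Me}, and we obtain ours by a comparison of energies like the one in \cite[Proposition~6]{PV}.

Three further schemes of \cite{DFFI} can be treated in the same way. In $\LS_{TGV_\omega}$, the regularizer in \eqref{eq:ROF} is the total generalized variation $TGV_{\alpha_0,\alpha_1}$ of \cite{BKP}. Here $\alpha_L$ is the lexicographically smallest optimal pair in $[c_0,1/c_0]\times[c_1,1/c_1]$, where $c_0,c_1\in(0,1)$, and Level~2 uses $TGV_{\omega^0_\sL,\omega^1_\sL}$ with $(\omega^0_\sL,\omega^1_\sL):=\sum_{L\in\sL}\alpha_L\chi_L$. In $\LS_{TV\text{-}Fid_\omega}$ and $\LS_{TGV\text{-}Fid_\omega}$, recalled in Section~\ref{sect:fid}, the weight multiplies the fidelity term instead. The next statement contains \cite[Theorems~1.7, 1.8, and~4.4]{DFFI}.

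\begin{theorem}[Existence of solutions to the TGV and weighted-fidelity schemes]\label{thm:others}
For all $u_\eta,u_c\in L^2(Q)$, the conclusions of Theorem~\ref{thm:TV} hold for the box-constrained schemes $\LS_{TGV_\omega}$, $\LS_{TV\text{-}Fid_\omega}$, and $\LS_{TGV\text{-}Fid_\omega}$.
\end{theorem}

The Poincar\'e-type estimate needed for $TGV$ is obtained in \cite{BV,DFFI} from the Sobolev--Korn inequality and an argument by contradiction. We derive it from one explicit test field (Lemma~\ref{lem:field}). The only result we quote is the compact embedding of $BD$ into $L^1$, and it is used for $TGV$ alone.

Section~\ref{sect:glo} fixes the notation. The complete proof of Theorem~\ref{thm:TV} occupies Subsections~\ref{sect:tools}--\ref{sect:L1}, and Subsection~\ref{sect:stop} draws its consequences for stopping criteria. Theorem~\ref{thm:others} is proved in Sections~\ref{sect:TGV} and~\ref{sect:fid}.

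\section{Glossary}\label{sect:glo}

A \emph{dyadic square of generation} $k\ge0$ is a set $\big(2^{-k}z+(0,2^{-k}]^2\big)\cap Q$ with $z\in\{0,\dots,2^k-1\}^2$. The elements of $\sP$ are the partitions of $Q$ into finitely many such squares. Function spaces and variations on a square $L$ always refer to its interior. We write $\|\cdot\|_L$ for the norm of $L^2(L)$, and $[u]_L$ for the mean of $u$ on $L$.

A \emph{weight} on $L$ is a measurable function $\omega$ with $0<\inf_L\omega\le\sup_L\omega<\infty$. For $u\in L^1(L)$, we set, as in \cite{DFFI},
\begin{equation}\label{eq:TVw}
TV_\omega(u,L):=\sup\Big\{\int_L u\Div\varphi\dd x:\ \varphi\in\Lip_c(L;\R^2),\ |\varphi|\le\omega\Big\},
\end{equation}
where $\Lip_c$ denotes the Lipschitz maps with compact support. The total variation is $TV:=TV_1$. The spaces $BV_\omega(L)$ and $BV(L)$ consist of the integrable functions for which $TV_\omega$ and $TV$, respectively, are finite. They coincide, because $(\inf\omega)\,TV\le TV_\omega\le(\sup\omega)\,TV$.

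On $L^2(L)$, formula \eqref{eq:TVw} is a supremum of continuous linear functionals that vanish on constants, and $\varphi=0$ is admissible. Hence
\begin{equation}\label{eq:convex}
TV_\omega(\cdot,L):L^2(L)\to[0,\infty]\ \text{ is convex, lower semicontinuous, and zero on constants.}
\end{equation}
The energies in \eqref{eq:ROF} and \eqref{eq:level2} are finite exactly on $L^2\cap BV$, so we may minimize them over $L^2$.

\section{Analysis of the weighted-TV learning scheme}\label{sect:TV}

We begin with two estimates, and then go through the three levels in order.

\subsection{Two elementary estimates}\label{sect:tools}

\begin{lemma}\label{lem:hilbert}
Let $H$ be a real Hilbert space, let $f\in H$, and let $R:H\to[0,\infty]$ be convex and lower semicontinuous with $R(0)=0$. Then $E[u]:=\|f-u\|^2+R(u)$ has a unique minimizer $\bar u$, and
\begin{equation}\label{eq:growth}
\|v-\bar u\|^2\le E[v]-E[\bar u]\qquad\text{for all }v\in H.
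\end{equation}
If $\tilde u$ minimizes a functional $\tilde E$ with $\theta^{-1}E\le\tilde E\le\theta E$ for some $\theta\ge1$, then
\begin{equation}\label{eq:stability}
\|\tilde u-\bar u\|^2\le(\theta^2-1)\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\inf E$, so that $0\le m\le E[0]=\|f\|^2$. For $u,v\in H$ and $t\in(0,1)$, expanding the squared norm and using the convexity of $R$ gives
\[
m\le E[(1-t)u+tv]\le(1-t)E[u]+tE[v]-t(1-t)\|u-v\|^2.
\]
The choice $t=1/2$ shows that a minimizing sequence is Cauchy, and its limit $\bar u$ is a minimizer by lower semicontinuity. The choice $u=\bar u$ gives $(1-t)\|v-\bar u\|^2\le E[v]-m$. Letting $t\to0$, we obtain \eqref{eq:growth}, and with it uniqueness. Finally, $E[\tilde u]\le\theta\tilde E[\tilde u]\le\theta\tilde E[\bar u]\le\theta^2m$, so \eqref{eq:stability} follows from \eqref{eq:growth} with $v=\tilde u$.
\end{proof}

\begin{lemma}\label{lem:poincare}
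Let $L$ be a square with sides parallel to the axes, and let $u\in BV(L)$. Then $u\in L^2(L)$ and
\[
\|u-[u]_L\|_L\le TV(u,L).
\]
\end{lemma}

\begin{proof}
Write $L=I\times J$ with $|I|=|J|=h$, and suppose first that $u$ is smooth up to the boundary. Set $A(y):=\int_I|\partial_1u(s,y)|\dd s$ and $B(x):=\int_J|\partial_2u(x,t)|\dd t$. We can go from $(x,y)$ to $(s,t)$ through the corner $(s,y)$ or through the corner $(x,t)$. Multiplying the two resulting bounds, we get
\[
|u(x,y)-u(s,t)|^2\le\big(A(y)+B(s)\big)\big(B(x)+A(t)\big).
\]
The first factor depends only on $(s,y)$ and the second only on $(x,t)$. Each has integral $h\int_L(|\partial_1u|+|\partial_2u|)\le\sqrt2\,h\int_L|\nabla u|$ in its own pair of variables. Therefore
\begin{equation}\label{eq:double}
\int_L\int_L|u(p)-u(q)|^2\dd p\dd q\le2|L|\,TV(u,L)^2.
\end{equation}
For general $u$, we apply this on a square $L'\Subset L$ to the mollifications $u_\varepsilon$, which satisfy $\int_{L'}|\nabla u_\varepsilon|\le TV(u,L)$ for small $\varepsilon$. Letting $\varepsilon\to0$ and then $L'\uparrow L$, we recover \eqref{eq:double} by Fatou's lemma. Thus $u\in L^2(L)$, and the left-hand side of \eqref{eq:double} equals $2|L|\,\|u-[u]_L\|_L^2$.
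\end{proof}

\subsection{On Level 3}\label{sect:L3}

\begin{proposition}\label{prop:L3}
Let $L$ be a dyadic square.
\begin{itemize}[leftmargin=9mm]
\item[(i)] For every $\alpha>0$, problem \eqref{eq:ROF} has a unique solution, and $\alpha\mapsto u_{\alpha,L}$ is continuous into $L^2(L)$. In particular, $\alpha_L$ is a well-defined element of $[c_0,1/c_0]$.
\item[(ii)] If $\alpha\ge2\|u_\eta-[u_\eta]_L\|_L$, then $u_{\alpha,L}=[u_\eta]_L$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:convex}, Lemma~\ref{lem:hilbert} applies with $H=L^2(L)$, $f=u_\eta$, and $R=\alpha\,TV(\cdot,L)$. The energies with parameters $\alpha$ and $\beta$ differ at most by the factor $\theta=\max\{\alpha/\beta,\beta/\alpha\}$, so \eqref{eq:stability} gives the continuity. The cost in \eqref{eq:alphaL} is then a continuous function on a compact interval, and it has a smallest minimizer.

(ii) The function $g:=u_\eta-[u_\eta]_L$ has mean zero. For $u\in BV(L)$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:poincare} give
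\begin{equation}\label{eq:expand}
\|u_\eta-u\|_L^2=\|g\|_L^2-2\int_Lg\,(u-[u]_L)\dd x+\|u-[u_\eta]_L\|_L^2\ \ge\ \|g\|_L^2-2\|g\|_L\,TV(u,L).
\end{equation}
If $\alpha\ge2\|g\|_L$, the energy of $u$ is therefore at least $\|g\|_L^2$, which is the energy of the constant $[u_\eta]_L$.
\end{proof}

\subsection{On Level 2}\label{sect:L2}

Let $\sL\in\sP$. Since $c_0\le\omega_\sL\le1/c_0$, the function $\omega_\sL$ is a weight. By \eqref{eq:convex}, Lemma~\ref{lem:hilbert} applies with $H=L^2(Q)$, $f=u_\eta$, and $R=TV_{\omega_\sL}(\cdot,Q)$. Hence \eqref{eq:level2} has a unique solution $u_\sL$, which depends on $\sL$ only through $\omega_\sL$.

\subsection{On Level 1}\label{sect:L1}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Levels~3 and~2 are well defined by the two preceding subsections. Consider the family
\[
\sF:=\big\{L\text{ dyadic square}:\ 2\|u_\eta-[u_\eta]_L\|_L>c_0\big\}.
\]
It is finite, because $\|u_\eta-[u_\eta]_L\|_L\le\|u_\eta\|_L$ and, by the absolute continuity of the integral, $\|u_\eta\|_L\to0$ uniformly as $|L|\to0$. If $L\notin\sF$, Proposition~\ref{prop:L3}(ii) shows that $u_{\alpha,L}$ is the same for all $\alpha\in[c_0,1/c_0]$. Every such $\alpha$ is then optimal in \eqref{eq:alphaL}, so $\alpha_L=c_0$. Consequently, at every point of $Q$,
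\begin{equation}\label{eq:weight}
\omega_\sL=c_0+\sum_{L\in\sL\cap\sF}(\alpha_L-c_0)\chi_L\qquad\text{for all }\sL\in\sP.
\end{equation}
Thus $u_\sL$ is determined by the subset $\sL\cap\sF$ of $\sF$. There are at most $2^{\#\sF}$ different images $u_\sL$, and one of them is closest to $u_c$.
\end{proof}

\subsection{Stopping criteria and box constraint}\label{sect:stop}

Formula \eqref{eq:weight} also shows where the refinement can stop. This recovers \cite[Theorem~1.4(a)]{DFFI}, with a depth that does not depend on the image when the gray levels are normalized.

\begin{corollary}\label{cor:stop}
Let $\kappa\ge0$ be an integer such that $\sF$ contains no square of generation $\kappa$ or higher. Then every $u_\sL$ is produced by a partition whose squares have side at least $2^{-\kappa}$. If $0\le u_\eta\le1$, any $\kappa$ with $2^{-\kappa}\le c_0$ has this property.
\end{corollary}

\begin{proof}
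Keep the squares of $\sL$ of generation less than $\kappa$, and tile the rest of $Q$ with squares of generation $\kappa$. This does not change $\sL\cap\sF$. If $0\le u_\eta\le1$, then $2\|u_\eta-[u_\eta]_L\|_L\le2\|u_\eta-\tfrac12\|_L\le|L|^{1/2}$, so no square of side at most $c_0$ belongs to $\sF$.
\end{proof}

In the other direction, the box constraint becomes inactive under the conditions on the data used in \cite{DSV,DFFI}. The next statement is contained in \cite[Theorem~3.8]{DFFI}. We follow the comparison made there, which goes back to \cite{DFKS}, with \eqref{eq:growth} in place of subdifferentials.

\begin{proposition}\label{prop:inactive}
Let $L$ be a dyadic square, and let $u_\eta,u_c\in BV(L)$ satisfy
\begin{equation}\label{eq:data}
TV(u_c,L)<TV(u_\eta,L)\qquad\text{and}\qquad\|u_\eta-u_c\|_L<\|[u_\eta]_L-u_c\|_L.
\end{equation}
Then the minimizers of $I(\alpha):=\|u_c-u_{\alpha,L}\|_L^2$ over $(0,\infty)$ form a nonempty compact set.
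\end{proposition}

\begin{proof}
Let $d:=\|u_\eta-u_c\|_L^2$. Using $u_\eta$ as a competitor in \eqref{eq:ROF}, we find $\|u_\eta-u_{\alpha,L}\|_L^2\le\alpha\,TV(u_\eta,L)$. Hence $u_{\alpha,L}\to u_\eta$ in $L^2(L)$ and $I(\alpha)\to d$ as $\alpha\to0$. For small $\alpha$, lower semicontinuity gives $TV(u_{\alpha,L},L)>TV(u_c,L)$, and then \eqref{eq:growth} with $v=u_c$ yields
\[
I(\alpha)\le d+\alpha\big(TV(u_c,L)-TV(u_{\alpha,L},L)\big)<d.
\]
For large $\alpha$, Proposition~\ref{prop:L3}(ii) gives $I(\alpha)=\|[u_\eta]_L-u_c\|_L^2>d$. So $I$ is continuous, and its limits at $0$ and $\infty$ both exceed its infimum.
\end{proof}

Suppose now that a stopping criterion leaves a finite family $\bar\sP\subset\sP$, and that \eqref{eq:data} holds on all the squares of its partitions. For small $c_0$, the box contains each of the finitely many compact sets given by Proposition~\ref{prop:inactive}. The schemes with and without box constraint, both run over $\bar\sP$, then have the same parameters, weights, and optimal solutions; compare \cite[Theorem~1.4(b)]{DFFI}.

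\section{Analysis of the weighted-TGV learning scheme}\label{sect:TGV}

Let $L$ be a dyadic square and $\omega$ a weight on $L$. For $u\in L^1(L)$ and $v\in L^1(L;\R^2)$, set
\begin{align*}
\sV_\omega(Du-v,L)&:=\sup\Big\{\int_L(u\Div\varphi+v\cdot\varphi)\dd x:\ \varphi\in\Lip_c(L;\R^2),\ |\varphi|\le\omega\Big\},\\
\sV_\omega(\E v,L)&:=\sup\Big\{\int_Lv\cdot\Div\xi\dd x:\ \xi\in\Lip_c(L;\R^{2\times2}_{\rm sym}),\ |\xi|\le\omega\Big\},
\end{align*}
where the divergence of $\xi$ is taken row by row. For two weights $\omega^0,\omega^1$, constant or not, the regularizer of \cite{DFFI} is
\begin{equation}\label{eq:TGVw}
TGV_{\omega^0,\omega^1}(u,L):=\inf_{v\in L^1(L;\R^2)}\big\{\sV_{\omega^0}(Du-v,L)+\sV_{\omega^1}(\E v,L)\big\}.
\end{equation}
It vanishes on affine functions, as the choice $v=\nabla u$ shows. We abbreviate $TGV:=TGV_{1,1}$, so that $TGV_{\omega^0,\omega^1}\ge\min\{\inf\omega^0,\inf\omega^1\}\,TGV$.

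\subsection{Two properties of the regularizer}

The construction in the next proof is modeled on the usual way of writing a function of mean zero on a cube as the divergence of a compactly supported field.

\begin{lemma}\label{lem:field}
There is an absolute constant $C$ such that, for every dyadic square $L$ and every $u\in L^2(L)$, some affine function $\ell$ satisfies
\[
TV(u-\ell,L)\le C\,TGV(u,L)\qquad\text{and}\qquad|\nabla\ell|\le C|L|^{-1}\|u\|_L.
\]
\end{lemma}

\begin{proof}
Translate $L$ to $(0,h)^2$, with $h\le1$, and pass to $u(h\,\cdot)$ and $h\,v(h\,\cdot)$ on $Q$. This multiplies $TV(u)$, $\sV_1(Du-v)$, and the $L^2$ norm of $u$ by $1/h$, and it multiplies $\sV_1(\E v)$ by $1\le1/h$. It therefore suffices to treat $L=Q$, and we may assume that $TGV(u,Q)<\infty$.

For $\xi\in C_c^\infty(Q;\R^{2\times2}_{\rm sym})$ and any $v$, we have $u\Div\Div\xi=(u\Div\Div\xi+v\cdot\Div\xi)-v\cdot\Div\xi$. Integrating and taking the infimum over $v$ gives
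\begin{equation}\label{eq:dual}
\int_Qu\Div\Div\xi\le\max\{\|\xi\|_\infty,\|\Div\xi\|_\infty\}\,TGV(u,Q).
\end{equation}
Fix $\rho\in C_c^\infty(0,1)$ with integral $1$, put $\sigma(x,y):=\rho(x)\rho(y)$, and let $\ell$ be the linear function with $\nabla\ell=-\int_Qu\nabla\sigma$. Then $|\nabla\ell|\le C\|u\|_Q$. Given $\phi\in C_c^\infty(Q)$ with $|\phi|\le1$, set
\[
\psi:=\phi-\sigma\int_Q\phi,\qquad m(y):=\int_0^1\psi(s,y)\dd s,\qquad M(y):=\int_0^ym(t)\dd t,
\]
and define a symmetric field by
\[
\xi_{11}(x,y):=\int_0^x\big(\psi(s,y)-\rho(s)m(y)\big)\dd s,\qquad\xi_{12}=\xi_{21}:=\tfrac12\rho(x)M(y),\qquad\xi_{22}:=0.
\]
The field is compactly supported in $Q$, because $\xi_{11}(1,y)=0$ and $M(1)=\int_Q\psi=0$. Moreover,
\[
\Div\xi=\Big(\psi-\tfrac12\rho(x)m(y),\ \tfrac12\rho'(x)M(y)\Big),\qquad\Div\Div\xi=\partial_1\psi.
\]
Both $\xi$ and $\Div\xi$ are bounded by a constant depending only on $\rho$. By the choice of $\ell$ and by \eqref{eq:dual},
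\[
\int_Q(u-\ell)\,\partial_1\phi=\int_Qu\,\partial_1\psi\le C\,TGV(u,Q).
\]
Exchanging $x$ and $y$ gives the same bound for $\partial_2$. Since smooth fields suffice in the definition of $TV$, the two bounds prove the lemma.
\end{proof}

We shall use the compact embedding of $BD$ into $L^1$ \cite[Chapter~II, Theorem~2.4]{Te}. Applied on discs, it says that if $\|v_n\|_{L^1(L)}+\sV_1(\E v_n,L)$ is bounded, then a subsequence of $(v_n)$ converges in $L^1_{\rm loc}(L;\R^2)$.

\begin{lemma}\label{lem:lsc}
For any weights $\omega^0,\omega^1$, the functional $TGV_{\omega^0,\omega^1}(\cdot,L)$ is convex and lower semicontinuous on $L^2(L)$, and it is finite exactly on $BV(L)$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:field} and from the choice $v=0$ in \eqref{eq:TGVw}. Let $\Phi(u,v)$ be the expression minimized in \eqref{eq:TGVw}. Being a sum of two suprema of linear functionals, $\Phi$ is jointly convex, and it is lower semicontinuous under convergence in $L^2\times L^1_{\rm loc}$. In particular, its infimum over $v$ is convex.

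Suppose that $u_n\to u$ in $L^2(L)$ and $TGV_{\omega^0,\omega^1}(u_n,L)\to\tau<\infty$, and choose $v_n$ with $\Phi(u_n,v_n)\to\tau$. Then $\sV_1(Du_n-v_n,L)$ and $\sV_1(\E v_n,L)$ are bounded. By Lemma~\ref{lem:field}, so is $TV(u_n,L)$, and hence so is
\[
\|v_n\|_{L^1(L)}\le\sV_1(Du_n-v_n,L)+TV(u_n,L).
\]
A subsequence of $(v_n)$ thus converges in $L^1_{\rm loc}$ to some $v$, which is integrable by Fatou's lemma. We conclude that $TGV_{\omega^0,\omega^1}(u,L)\le\Phi(u,v)\le\tau$.
\end{proof}

\subsection{On the three levels}\label{sect:TGVlevels}

\begin{proof}[Proof of Theorem~\ref{thm:others} for $\LS_{TGV_\omega}$]
\emph{Level 3.} By Lemmas~\ref{lem:hilbert} and~\ref{lem:lsc}, the minimizer $u_{\alpha,L}$ exists and is unique for every $\alpha=(\alpha_0,\alpha_1)\in(0,\infty)^2$. It is continuous in $\alpha$, by \eqref{eq:stability} with $\theta=\max_i\max\{\alpha_i/\beta_i,\beta_i/\alpha_i\}$. The optimal pairs in the box therefore form a nonempty compact set, which has a lexicographically smallest element $\alpha_L$.

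Let $\langle u\rangle_L$ be the orthogonal projection of $u\in L^2(L)$ onto the affine functions. Lemmas~\ref{lem:poincare} and~\ref{lem:field} give
\[
\|u-\langle u\rangle_L\|_L\le\|u-\ell-[u-\ell]_L\|_L\le C\,TGV(u,L).
\]
Put $g:=u_\eta-\langle u_\eta\rangle_L$, and expand as in \eqref{eq:expand} with $\langle\cdot\rangle_L$ in place of $[\cdot]_L$. For $u\in BV(L)$, we obtain
\[
\|u_\eta-u\|_L^2\ge\|g\|_L^2-2C\|g\|_L\,TGV(u,L).
\]
Since $\langle u_\eta\rangle_L$ has energy $\|g\|_L^2$, and $\|g\|_L\le\|u_\eta\|_L$, it follows that
\begin{equation}\label{eq:affine}
u_{\alpha,L}=\langle u_\eta\rangle_L\qquad\text{whenever }\min\{\alpha_0,\alpha_1\}\ge2C\|u_\eta\|_L.
\end{equation}

\emph{Level 2.} Lemmas~\ref{lem:hilbert} and~\ref{lem:lsc} give a unique $u_\sL\in BV(Q)$, determined by $(\omega^0_\sL,\omega^1_\sL)$.

\emph{Level 1.} Only finitely many dyadic squares satisfy $2C\|u_\eta\|_L>\min\{c_0,c_1\}$, and all the others have $\alpha_L=(c_0,c_1)$ by \eqref{eq:affine}. As in \eqref{eq:weight}, there are finitely many pairs of weights, and hence finitely many images $u_\sL$.
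\end{proof}

\section{Analysis of the weighted-fidelity learning schemes}\label{sect:fid}

In $\LS_{TV\text{-}Fid_\omega}$, the energy in \eqref{eq:ROF} is divided by $\alpha$, which changes neither $u_{\alpha,L}$ nor $\omega_\sL$. Level~2 minimizes
\[
\int_Q\omega_\sL^{-1}|u_\eta-u|^2\dd x+TV(u,Q).
\]
In $\LS_{TGV\text{-}Fid_\omega}$, one fixes $\alpha_0,\alpha_1>0$ and $c\in(0,1)$. The local energy is $\lambda\|u_\eta-u\|_L^2+TGV_{\alpha_0,\alpha_1}(u,L)$, and $\lambda_L$ is the smallest optimal parameter in $[c,1/c]$. With $\omega_\sL:=\sum_{L\in\sL}\lambda_L\chi_L$, Level~2 minimizes
\[
\int_Q\omega_\sL|u_\eta-u|^2\dd x+TGV_{\alpha_0,\alpha_1}(u,Q).
\]

\begin{proof}[Proof of Theorem~\ref{thm:others} for the weighted-fidelity schemes]
In the first scheme, there are finitely many weights by \eqref{eq:weight}. In the second, the local minimizer is the one of Subsection~\ref{sect:TGVlevels} with parameters $(\alpha_0/\lambda,\alpha_1/\lambda)$. It is continuous in $\lambda$, so $\lambda_L$ is well defined. By \eqref{eq:affine}, we have $\lambda_L=c$ whenever $2C\|u_\eta\|_L\le c\min\{\alpha_0,\alpha_1\}$, and again there are finitely many weights.

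In both schemes, the fidelity term of Level~2 is the square of an equivalent Hilbert norm on $L^2(Q)$. Lemma~\ref{lem:hilbert}, applied with that norm, assigns a unique image to each weight. Level~1 is therefore a minimization over a finite set.
\end{proof}

\end{document}
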